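\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

\title[Absolutely dilatable bimodule maps via factors]
{Absolutely dilatable bimodule maps via factors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chatzinikolaou, Todorov and
Turowska that describes the absolutely dilatable bimodule maps on
$\cl B(H)$ in terms of a unitary and a tracial ancilla. Once the ancilla
is enlarged to a factor, the unitary can be chosen with entries in the
ancilla, and the dilation is an inner perturbation of a Bernoulli shift.
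The argument thus proves more: every such map has an exact factorisation.
We also show that exactness can be achieved within each of the local,
quantum and approximately quantum classes.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

The study of factorisable maps goes back to the work of
C.~Anantharaman-Delaroche \cite{ade} on non-commutative ergodic theorems.
U.~Haagerup and M.~Musat \cite{hm1} proved that a unital channel on $M_n$
is factorisable precisely when it has the form
\begin{equation}\label{eq_intro}
\Phi(x) = (\id\otimes\tau_{\cl N})\big(D^*(x\otimes 1)D\big),
\end{equation}
where $(\cl N,\tau_{\cl N})$ is a finite tracial von Neumann algebra, the
ancilla, and $D$ is a unitary in $M_n\otimes\cl N$. They also showed that
this is equivalent to the existence of a dilation of all powers of $\Phi$
in the sense of B.~K\"ummerer \cite{kum}. In infinite dimensions the latter
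property is known as absolute dilatability, and the Schur multipliers that
have it were determined by C.~Duquet and C.~Le~Merdy \cite{dlem}.

A common generalisation was found by A.~Chatzinikolaou, I.~G.~Todorov and
L.~Turowska \cite[Theorem 2.3]{ctt}. Given a von Neumann algebra
$\cl D\subseteq\cl B(H)$, they proved that the absolutely dilatable
$\cl D'$-bimodule maps on $\cl B(H)$ are again those of the form
(\ref{eq_intro}). Their unitary, however, need not have entries in the
ancilla: it lies in $\cl D\vt\cl B(K)$, where $\cl N\subseteq\cl B(K)$, and
is subject to two side conditions. The proof in \cite{ctt}, which builds on
\cite{dlem} and is the only one we are aware of, is shaped by this feature.
It uses three matrix unit decompositions, matches the Hilbert spaces that
they produce, introduces a second ancilla in order to build the dilation,
and verifies the dilation by computing the powers of both maps inductively.

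In Section \ref{s_char} we give a short proof of this theorem, for
arbitrary $H$ and $\cl D$. The point is that one is free to enlarge $\cl N$
to a factor. In the factor $\cl B(H)\vt\cl N$, projections of equal finite
trace are equivalent, and so any two trace-preserving unital copies of
$\cl B(H)$ are unitarily conjugate. This one observation serves both
directions of the theorem. It places $D$ in $\cl D\vt\cl N$, where the side
conditions hold automatically; the second ancilla is then not needed, and
the dilation is checked by a single intertwining relation. The description
through operator symbols reduces to an identity for the flip on
$H\otimes H$. No result of \cite{ctt} or \cite{dlem} is used.

The individual tools are classical. The conjugation of matrix units is the
argument of \cite[Lemma 2.1]{hm1}, where the finite size of the matrices
makes a factor unnecessary. The embedding of a finite tracial algebra in a
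factor is well known, and was applied to ancillas of channels on $M_n$ in
\cite[Section 1]{mr}; we include a proof. Modularity is handled by
M.-D.~Choi's multiplicative domain argument \cite{choi}, and the dilation is
K\"ummerer's coupling to a shift (see \cite{kum}). Our contribution is to
notice that passing to a factor removes the infinite dimensional
difficulty.

A representation (\ref{eq_intro}) with $D\in\cl D\vt\cl N$ is called exact
\cite{hm2, ctt}; it is taken as the definition of factorisability in
\cite{bctt}. In \cite{ctt}, dilatable maps are sorted into four classes
according to their ancilla, and each class is given an exact subclass. The
two are shown there to agree, under separability assumptions, when $\cl D$
is maximal abelian or the ancilla is abelian. In Section \ref{s_hier},
which is not needed for the main theorem, we show that they always agree.

\section{The characterisation theorem}\label{s_char}

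We first fix notation and recall the notions that enter the statement of
Theorem \ref{th_main}. Throughout, $H$ is a non-zero Hilbert space of any
dimension, and $\cl D\subseteq\cl B(H)$ is a von Neumann algebra with
commutant $\cl D'$. We write $\cl S_1(H)$ for the trace class, identified
with the predual of $\cl B(H)$ through the trace $\tr$. An orthonormal
basis $(e_i)_{i\in\bb I}$ of $H$ yields matrix units
$\epsilon_{i,j}=e_ie_j^*$, and $0$ denotes a distinguished element of
$\bb I$. A map $\Phi$ on $\cl B(H)$ is \emph{$\cl D'$-modular} if
$\Phi(axb)=a\Phi(x)b$ whenever $a,b\in\cl D'$ and $x\in\cl B(H)$.

A \emph{tracial von Neumann algebra} is one equipped with a normal faithful
semi-finite trace; it is called \emph{finite} if this trace is a state. For
a finite $(\cl N,\tau_{\cl N})$, set
$$E_{\cl N}=\id\otimes\tau_{\cl N}:\cl B(H)\vt\cl N\to\cl B(H).$$
This is a normal, faithful, unital, completely positive
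$\cl B(H)$-bimodule map. The algebra $\cl B(H)\vt\cl N$ carries the trace
$\tr\otimes\tau_{\cl N}=\tr\circ E_{\cl N}$.

A map $\Phi:\cl B(H)\to\cl B(H)$ is \emph{absolutely dilatable} if one can
find a tracial von Neumann algebra $(\cl M,\tau_{\cl M})$, a normal unital
trace-preserving *-homomorphism $J:\cl B(H)\to\cl M$ and a trace-preserving
*-automorphism $U$ of $\cl M$ with
$$\Phi^n=J_1^*\circ U^n\circ J,\qquad n\geq 0.$$
Here $J_1^*:\cl M\to\cl B(H)$ is determined by
$\tr(J_1^*(z)y)=\tau_{\cl M}(zJ(y))$, $y\in\cl S_1(H)$. In particular,
$J_1^*=E_{\cl N}$ when $\cl M=\cl B(H)\vt\cl N$ and $J(x)=x\otimes 1$.

Let $(\cl N,\tau_{\cl N})$ be finite and act on $K$. Following \cite{ctt},
a unitary $D\in\cl B(H\otimes K)$ \emph{returns to} $\cl N$ if
$D^*(x\otimes 1)D\in\cl B(H)\vt\cl N$ for all $x\in\cl B(H)$. In that case
we put
$$\Phi_D(x)=E_{\cl N}\big(D^*(x\otimes 1)D\big),\qquad x\in\cl B(H),$$
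and we say that $D$ \emph{satisfies trace preservation} if
$(\tr\otimes\tau_{\cl N})(D^*(ee^*\otimes 1)D)=1$ for some unit vector
$e\in H$. Likewise, we call a normal unital *-homomorphism
$\pi:\cl B(H)\to\cl B(H)\vt\cl N$ \emph{normalised} if
$(\tr\otimes\tau_{\cl N})(\pi(ee^*))=1$ for some unit vector $e$.

Every normal completely positive map on $\cl B(H)$ can be written as
$\Phi(x)=\sum_r a_r^*xb_r$, with $\sum_r a_r^*a_r$ and $\sum_r b_r^*b_r$
bounded (one may take $a_r=b_r$). Its \emph{operator symbol} is the weak*
sum $u_\Phi=\sum_r a_r^*\otimes b_r\in\cl B(H\otimes H)$. Subscripts such
as those in $D_{1,3}$ indicate the legs of $H\otimes H\otimes K$ on which
an operator acts.

Besides the standard constructions of infinite tensor products and crossed
products of finite tracial algebras, the proof relies on three textbook
facts.
\begin{itemize}
\item[(F1)] \cite[Proposition IV.1.8]{tak}
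If $(w_{i,j})_{i,j\in\bb I}$ are matrix units in a von Neumann algebra
$\cl M$ and $\sum_i w_{i,i}=1$, then
$m\mapsto\sum_{i,j}\epsilon_{i,j}\otimes w_{0,i}mw_{j,0}$ is a
*-isomorphism of $\cl M$ onto $\cl B(H)\vt w_{0,0}\cl Mw_{0,0}$.

\item[(F2)] \cite[Theorem V.1.8]{tak}
Of any two projections in a factor, one is Murray--von Neumann equivalent
to a subprojection of the other.

\item[(F3)] \cite[Section IV.5]{tak}
One has $(\cl A\vt\cl C)'=\cl A'\vt\cl C'$ for von Neumann algebras $\cl A$
and $\cl C$. Hence $\cl B(H)\vt\cl N$ is a factor if $\cl N$ is, and an
element of $\cl B(H)\vt\cl N$ that commutes with $\cl D'\otimes 1$ lies in
$\cl D\vt\cl N$.
\end{itemize}

We prepare the proof with three lemmas, the first of which is folklore.

\begin{lemma}\label{l_factor}
Every finite tracial von Neumann algebra $(\cl N,\tau_{\cl N})$ has a
normal unital trace-preserving embedding into a finite factor.
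\end{lemma}

\begin{proof}
Let the free group $G$ on two generators act on
$\cl A=\bar\otimes_{s\in G}(\cl N,\tau_{\cl N})$ by translating the legs.
The crossed product $\cl F=\cl A\rtimes G$, with its canonical trace,
contains $\cl N$ as a leg of $\cl A$. We check that $\cl F$ is a factor.

Take an orthonormal basis $B$ of $L^2(\cl N)$ containing $1$. Then
$L^2(\cl F)=L^2(\cl A)\otimes\ell^2(G)$ has the orthonormal basis
$(\otimes_s b(s))\otimes\delta_g$, where $g\in G$ and $b:G\to B$ equals $1$
off a finite set. Conjugation by the unitary of $\cl F$ associated with
$h\in G$ permutes this basis, by
$(b,g)\mapsto(b(h^{-1}\,\cdot\,),hgh^{-1})$. Non-trivial conjugacy classes
of $G$ are infinite, and a non-empty finite subset of $G$ has infinitely
many translates. Thus every orbit is infinite, except that of the vector
$1\in\cl F$. The coefficients of a central element are square summable and
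constant on orbits, so the element is a scalar.
\end{proof}

\begin{lemma}\label{l_inner}
Let $(\cl N,\tau_{\cl N})$ be finite, let
$\pi:\cl B(H)\to\cl B(H)\vt\cl N$ be normalised, and set
$\Phi=E_{\cl N}\circ\pi$.
\begin{itemize}
\item[(a)] If $\cl N$ is a factor, then there is a unitary
$V\in\cl B(H)\vt\cl N$ such that $\pi(x)=V^*(x\otimes 1)V$ for all
$x\in\cl B(H)$.

\item[(b)] If $\Phi$ fixes $\cl D'$ pointwise, then $\pi(a)=a\otimes 1$ for
all $a\in\cl D'$, and any unitary $V$ as in (a) lies in $\cl D\vt\cl N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose the basis of $H$ so that $q=\pi(\epsilon_{0,0})$ has trace one.
So does $p=\epsilon_{0,0}\otimes 1$. By (F2) and (F3), one of $p$ and $q$
is equivalent to a subprojection of the other. The remainder has trace
zero, and therefore vanishes. Hence there is $v\in\cl B(H)\vt\cl N$ with
$v^*v=q$ and $vv^*=p$. The partial isometry
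$(\epsilon_{i,0}\otimes 1)v\pi(\epsilon_{0,i})$ has initial projection
$\pi(\epsilon_{i,i})$ and final projection $\epsilon_{i,i}\otimes 1$. Both
families of projections sum to $1$, so the strong sum
$$V=\sum_{i\in\bb I}(\epsilon_{i,0}\otimes 1)\,v\,\pi(\epsilon_{0,i})$$
is unitary. We have
$V\pi(\epsilon_{i,j})=(\epsilon_{i,0}\otimes 1)v\pi(\epsilon_{0,j})
=(\epsilon_{i,j}\otimes 1)V$, and the claim follows by normality.

(b) For $a\in\cl D'$, let $c=\pi(a)-a\otimes 1$. Then
$$E_{\cl N}(c^*c)=\Phi(a^*a)-\Phi(a^*)a-a^*\Phi(a)+a^*a=0,$$
and so $c=0$. Thus $V$ commutes with $\cl D'\otimes 1$, and (F3) applies.
\end{proof}

\begin{lemma}\label{l_symbol}
A normal completely positive map on $\cl B(H)$ is determined by its
operator symbol. If a unitary $D\in\cl B(H\otimes K)$ returns to $\cl N$,
then $D_{1,3}^*D_{2,3}\in\cl B(H\otimes H)\vt\cl N$ and
$$u_{\Phi_D}=(\id\otimes\id\otimes\tau_{\cl N})(D_{1,3}^*D_{2,3}).$$
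\end{lemma}

\begin{proof}
Let $F=\sum_{i,j}\epsilon_{i,j}\otimes\epsilon_{j,i}$ be the flip on
$H\otimes H$. As $(a^*\otimes 1)F(b\otimes 1)F=a^*\otimes b$, we have
\begin{equation}\label{eq_flip}
u_\Phi=(\Phi\otimes\id)(F)\,F.
\end{equation}
For $\omega\in\cl S_1(H)$ one has $(\id\otimes\omega)(F)=\omega$, whence
$\Phi(\omega)=(\id\otimes\omega)(u_\Phi F)$. By normality, $u_\Phi$
determines $\Phi$.

Now let $D$ return to $\cl N$. If $T\in\cl B(H\otimes H)$, then
$D_{1,3}^*T_{1,2}D_{1,3}$ lies in $\cl B(H\otimes H)\vt\cl N$, and its
slice along $\tau_{\cl N}$ is $(\Phi_D\otimes\id)(T)$. Indeed, this is
clear for elementary tensors and extends by normality. Take $T=F$, and use
(\ref{eq_flip}) together with
\begin{equation}\label{eq_legs}
D_{1,3}^*D_{2,3}=\big(D_{1,3}^*F_{1,2}D_{1,3}\big)F_{1,2}.\qedhere
\end{equation}
\end{proof}

The equivalence of (i), (ii) and (iii) below is \cite[Theorem 2.3]{ctt}.
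Condition (iv) is the addition through which our proof passes.

\begin{theorem}\label{th_main}
Let $H$ be a Hilbert space, $\cl D\subseteq\cl B(H)$ a von Neumann algebra
and $\Phi:\cl B(H)\to\cl B(H)$ a weak* continuous unital completely
positive map. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is absolutely dilatable and $\cl D'$-modular;

\item[(ii)] $\Phi=\Phi_D$ for some finite tracial von Neumann algebra
$(\cl N,\tau_{\cl N})$ on a Hilbert space $K$ and some unitary
$D\in\cl D\vt\cl B(K)$ that returns to $\cl N$ and satisfies trace
preservation;

\item[(iii)]
$u_\Phi=(\id\otimes\id\otimes\tau_{\cl N})(D_{1,3}^*D_{2,3})$ for some
finite tracial von Neumann algebra $(\cl N,\tau_{\cl N})$ on a Hilbert
space $K$ and some unitary $D\in\cl D\vt\cl B(K)$ that returns to $\cl N$
and satisfies trace preservation;

\item[(iv)] $\Phi=\Phi_D$ for some finite factor $(\cl N,\tau_{\cl N})$ and
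some unitary $D\in\cl D\vt\cl N$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Leftrightarrow$(iii) is Lemma \ref{l_symbol}.

(iv)$\Rightarrow$(ii) holds because conjugation by a unitary of
$\cl B(H)\vt\cl N$ preserves this algebra and its trace.

(ii)$\Rightarrow$(iv)
The conditions on $D$ say that $\pi(x)=D^*(x\otimes 1)D$ defines a
normalised *-homomorphism into $\cl B(H)\vt\cl N$. The map
$\Phi=E_{\cl N}\circ\pi$ fixes $\cl D'$ pointwise, since $D$ commutes with
$\cl D'\otimes 1$. Enlarge $\cl N$ to a factor by Lemma \ref{l_factor};
then $\pi$ is still normalised, and $E_{\cl N}\circ\pi$ is unchanged.
Lemma \ref{l_inner} gives a unitary $V\in\cl D\vt\cl N$ with $\Phi=\Phi_V$.

(i)$\Rightarrow$(iv)
Let $\cl M$, $J$ and $U$ form a dilation of $\Phi$, and set
$w_{i,j}=J(\epsilon_{i,j})$. As $\tau_{\cl M}(w_{0,0})=1$, the trace
$\tau_{\cl M}$ restricts to a state $\tau_{\cl N}$ on
$\cl N=w_{0,0}\cl Mw_{0,0}$. The isomorphism $\cl M\to\cl B(H)\vt\cl N$ of
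(F1) sends $J(x)$ to $x\otimes 1$. It preserves the trace because, for
$m\geq 0$,
$$\sum_i\tau_{\cl M}(w_{0,i}mw_{i,0})
=\sum_i\tau_{\cl M}(m^{1/2}w_{i,i}m^{1/2})=\tau_{\cl M}(m).$$
After this identification, $\pi=U\circ J$ is normalised and
$\Phi=E_{\cl N}\circ\pi$. Being unital and $\cl D'$-modular, $\Phi$ fixes
$\cl D'$ pointwise. Lemmas \ref{l_factor} and \ref{l_inner} give (iv), as
in the previous paragraph.

(iv)$\Rightarrow$(i)
Since $D$ commutes with $\cl D'\otimes 1$, the map $\Phi_D$ is
$\cl D'$-modular. Let $\cl R=\bar\otimes_{k\in\bb Z}(\cl N,\tau_{\cl N})$,
let $\sigma$ be the automorphism of $\cl R$ that moves leg $k$ to leg
$k+1$, and identify $\cl N$ with leg $0$. On $\cl M=\cl B(H)\vt\cl R$,
define
$$J(x)=x\otimes 1,\qquad U(z)=D^*\,(\id\otimes\sigma)(z)\,D.$$
Then $J$ is a normal unital trace-preserving *-homomorphism with
$J_1^*=E_{\cl R}$, and $U$ is a trace-preserving *-automorphism.

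Let $\cl P\subseteq\cl R$ be the von Neumann algebra generated by the legs
$k\geq 0$. If $y\in\cl P$, then $\sigma(y)$ is supported on the legs
$k\geq 1$. Hence, for $x\in\cl B(H)$,
$$U(x\otimes y)=D^*(x\otimes 1)D\,(1\otimes\sigma(y))\in\cl B(H)\vt\cl P,$$
and, as $\tau_{\cl R}$ is the product trace,
$$E_{\cl R}(U(x\otimes y))=\tau_{\cl R}(y)\Phi(x)
=\Phi(E_{\cl R}(x\otimes y)).$$
By normality, $\cl B(H)\vt\cl P$ is invariant under $U$, and
$E_{\cl R}\circ U=\Phi\circ E_{\cl R}$ on it. This algebra contains the
range of $J$, and therefore
$$E_{\cl R}\circ U^n\circ J=\Phi^n\circ E_{\cl R}\circ J=\Phi^n,
\qquad n\geq 0.\qedhere$$
\end{proof}

\begin{remark}\label{r_returns}
Our definition of returning to $\cl N$ is one of four equivalent conditions
listed in \cite[Lemma 2.2]{ctt}. The other three express, directly or
through slices, that $D_{1,3}^*D_{2,3}\in\cl B(H\otimes H)\vt\cl N$. Their
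equivalence with ours can be read off (\ref{eq_legs}), since slicing the
second leg of $D_{1,3}^*F_{1,2}D_{1,3}$ along $\omega\in\cl S_1(H)$ gives
$D^*(\omega\otimes 1)D$.
\end{remark}

\begin{remark}\label{r_example}
Lemma \ref{l_inner}(a) fails for general $\cl N$. Let $H=\ell^2$, and give
the summands of $\cl N=M_2\oplus M_2$ equal weights. Let
$\pi=\pi_1\oplus\pi_2$, where $\pi_1$ and $\pi_2$ are normal unital
representations of $\cl B(H)$ on $H\otimes\bb C^2$ of multiplicities $1$
and $3$. Then $\pi$ is normalised, but the components of $\pi(ee^*)$ have
ranks $1$ and $3$, whereas those of $ee^*\otimes 1$ both have rank $2$.

If one only wants a unitary as in (ii), the ancilla can be kept. For
$\cl N\subseteq\cl B(L)$, the unitary $D=F_{1,3}\,(\pi\otimes\id)(F)$ on
$H\otimes L\otimes H$ satisfies
$$D^*(x\otimes 1\otimes 1)D
=(\pi\otimes\id)\big(F(1\otimes x)F\big)=\pi(x)\otimes 1.$$
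If $E_{\cl N}\circ\pi$ fixes $\cl D'$ pointwise, then
$D\in\cl D\vt\cl B(L\otimes H)$ by Lemma \ref{l_inner}(b).
\end{remark}

\begin{remark}\label{r_schur}
The groups used above are countable. Hence, for separable $H$, the algebra
$\cl M$ can be chosen with separable predual if and only if the factor in
(iv) can. If moreover $H=L^2(X,\mu)$ and $\cl D=L^\infty(X,\mu)$, with
$\mu$ $\sigma$-finite, a unitary in $\cl D\vt\cl N$ is a weak* measurable
unitary-valued function $d:X\to\cl N$. The symbol in Lemma \ref{l_symbol}
is then $\tau_{\cl N}(d(s)^*d(t))$, which is the formula of
\cite[Theorem 1.1]{dlem}.
\end{remark}

\section{Exactness in the hierarchy}\label{s_hier}

We now show that exactness can be obtained without leaving a given class of
ancillas. Say that a finite tracial von Neumann algebra is of class
${\rm loc}$ if it is abelian, of class ${\rm q}$ if it is finite
dimensional, and of class ${\rm qa}$ if it has a normal unital
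trace-preserving embedding into a tracial ultraproduct of matrix algebras.
The class ${\rm qc}$ imposes no restriction. For each of these labels
${\rm t}$, let $\mathfrak D_{{\rm t},\cl D}(H)$ consist of the
$\cl D'$-modular maps $E_{\cl N}\circ\pi$, with $\cl N$ of class ${\rm t}$
and $\pi$ normalised. Let $\mathfrak D^{\rm ex}_{{\rm t},\cl D}(H)$ consist
of the maps $\Phi_D$, with $\cl N$ of class ${\rm t}$ and
$D\in\cl D\vt\cl N$ unitary.

In \cite{ctt}, the homomorphism $\pi$ comes from a trace-preserving
automorphism of $\cl B(H)\vt\cl N$, or from a unitary as in
Theorem \ref{th_main}(ii). Either requirement defines a set lying between
the two just introduced, so the next theorem applies to it as well. For
separable $H$, ancillas with separable predual are obtained by passing to
the von Neumann algebra generated by the entries of $D$. The case
${\rm t}={\rm loc}$, for separable $H$, is contained in
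\cite[Theorem 3.7]{ctt}.

\begin{theorem}\label{th_exact}
For every Hilbert space $H$, every von Neumann algebra
$\cl D\subseteq\cl B(H)$ and every
${\rm t}\in\{{\rm loc},{\rm q},{\rm qa},{\rm qc}\}$, we have
$\mathfrak D_{{\rm t},\cl D}(H)=\mathfrak D^{\rm ex}_{{\rm t},\cl D}(H)$.
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let
$\Phi=E_{\cl N}\circ\pi\in\mathfrak D_{{\rm t},\cl D}(H)$, and note that
$\Phi$ fixes $\cl D'$ pointwise. For ${\rm t}={\rm qc}$, apply Lemmas
\ref{l_factor} and \ref{l_inner}. For ${\rm t}={\rm qa}$, a tracial
ultraproduct of matrix algebras is a factor, and it takes the place of the
one from Lemma \ref{l_factor}.

Let ${\rm t}={\rm loc}$. In Lemma \ref{l_inner}(a), the factor assumption
served only to compare $p=\epsilon_{0,0}\otimes 1$ with
$q=\pi(\epsilon_{0,0})$. Now $p$ is an abelian projection, while $q$ has
central support $1$, because the projections $\pi(\epsilon_{i,i})$ are
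equivalent to $q$ and sum to $1$. An abelian projection is equivalent to a
subprojection of any projection whose central support dominates its own
\cite[Proposition 6.4.6]{kr}. Thus the proof of Lemma \ref{l_inner} goes
through with the given $\cl N$.

Finally, let ${\rm t}={\rm q}$. Write $\cl N=\oplus_{k=1}^mM_{n_k}$ and
$\pi=\oplus_k\pi_k$, and let $\tau_{\cl N}=\sum_k\lambda_k\tau_k$, where
$\tau_k$ is the tracial state of $M_{n_k}$ and $\lambda_k>0$. Put
$r_k=(\tr\otimes\tau_k)(\pi_k(ee^*))$, with $e$ as in the normalisation of
$\pi$. Then $\sum_k\lambda_kr_k=1$, so each $r_k$ is finite, and $n_kr_k$
is the rank of a projection. Hence the polytope
$$P=\Big\{\mu\in[0,1]^m:\ \sum_k\mu_k=\sum_k\mu_kr_k=1\Big\}$$
contains $\lambda$ and has rational vertices.

Let $\mu$ be a vertex, and equip $\cl N_\mu=\oplus_{\mu_k>0}M_{n_k}$ with
the trace $\sum_k\mu_k\tau_k$. The homomorphism $\oplus_{\mu_k>0}\pi_k$ is
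normalised. The associated map
$\Phi^{\mu}=\sum_k\mu_k(\id\otimes\tau_k)\circ\pi_k$ fixes $\cl D'$
pointwise, by Lemma \ref{l_inner}(b) applied to $\pi$. Choose
$N=N_\mu\geq 1$ so that all the numbers $N\mu_k/n_k$ are integers. With
these as multiplicities, $\cl N_\mu$ embeds unitally in the factor $M_N$,
preserving the trace. By Lemma \ref{l_inner}, $\Phi^\mu=\Phi_{D_\mu}$ for a
unitary $D_\mu\in\cl D\otimes M_{N_\mu}$.

Write $\lambda=\sum_\mu c_\mu\mu$ as a convex combination of vertices, with
all $c_\mu>0$. Then $\Phi=\sum_\mu c_\mu\Phi^\mu=\Phi_D$, where
$D=\oplus_\mu D_\mu$ and the ancilla is $\oplus_\mu M_{N_\mu}$ with the
weights $c_\mu$.
\end{proof}

\end{document}
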